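\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,natbib}
\newtheorem{thm}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lem}{Lemma}
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\newcommand{\E}{\mathbb{E}}
\newcommand{\U}{\mathbb{U}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\bi}{\mathbf{i}}
\newcommand{\bj}{\mathbf{j}}
\newcommand{\one}{\mathbf{1}}
\DeclareMathOperator{\diam}{diam}

\title{Bracketing Central Limit Theorems for Degenerate $U$-Processes\\ with Unbounded Kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We extend Ossiander's bracketing central limit theorem to $U$-processes of every order and every degree of degeneracy, with a square integrable envelope. The literal extension is false, already for indicators of sets with smooth boundaries. For a canonical process of order $m$, the right condition is $\int_0^1\sqrt{H_0H_1\cdots H_{m-1}}<\infty$, where $H_k$ is the entropy of the class with $k$ arguments frozen. We show that this integral test is sharp. The proof gives a local maximal inequality. It also applies to uniform entropy, where it weakens the classical condition of Nolan--Pollard and Arcones--Gin\'e.
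\end{abstract}

\section{Introduction and Motivation}

This paper concerns the suprema and the weak convergence of degenerate $U$-processes. Let $Z_1,Z_2,\ldots$ be independent with law $P$ on a measurable space $S$. For a kernel $f\in L_2(P^m)$, not necessarily symmetric, and $n\ge m$, put
\[
U_n(f):=\frac{(n-m)!}{n!}\sum_{i_1,\ldots,i_m\le n\ \mathrm{distinct}}f(Z_{i_1},\ldots,Z_{i_m}).
\]
When $m=1$, the theorem of \citet{Oss87} gives the central limit theorem (CLT), uniformly over a class $\cF$, as soon as the square root of the $L_2(P)$ bracketing entropy of $\cF$ is integrable. We determine what replaces this condition for degenerate $U$-processes.

Two examples motivate the question. Let $Z_i=(X_i,Y_i)$. To test whether $\E[Y|X]=0$, one may scan the statistics
\begin{equation}\label{eq:scan}
\sum_{i\ne j}Y_iY_j\one\{(X_i,X_j)\in D\}
\end{equation}
over a family of sets $D$. Under the hypothesis these statistics are degenerate, and their kernels are unbounded. A family such as the convex sets has good brackets but infinite uniform entropy. In ranking and metric learning, one minimizes $U_n(f_g)$ for losses
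\begin{equation}\label{eq:loss}
f_g(z_1,\ldots,z_m)=\ell\big(g(x_1,\ldots,x_m),y_1,\ldots,y_m\big),
\end{equation}
and the degenerate part of $U_n(f_g)$ has to be bounded uniformly in $g$; see \citet{CLV08}.

\paragraph{Degenerate and canonical $U$-processes.}
For $K\subseteq[m]:=\{1,\ldots,m\}$, the Hoeffding projection $\pi_Kf$ is obtained by centering $f$ in each variable in $K$ and integrating out the others. Thus $f=\sum_K\pi_Kf$. For $1\le d\le m$, define
\[
\U_{n,d}(f):=n^{d/2}\sum_{|K|\ge d}U_n(\pi_Kf).
\]
If $\pi_Kf=0$ for $1\le|K|<d$, then $\U_{n,d}(f)=n^{d/2}(U_n(f)-P^mf)$. The case $d=1$ is the \emph{non-degenerate} process, and the case $d=m$ is the \emph{canonical} one.

The classical sufficient condition for the CLT of the canonical process is
\begin{equation}\label{eq:classical}
\int_0^1\sup_Q\big(\log N(\eta\|F\|_{Q,2},\cF,L_2(Q))\big)^{m/2}d\eta<\infty,
\end{equation}
where $F\in L_2(P^m)$ is an envelope and $Q$ ranges over finitely supported probability measures. It is natural to expect that $L_2(P^m)$ bracketing numbers can be substituted in \eqref{eq:classical}. They cannot (Proposition~\ref{prop:smooth}). The reason is that a narrow bracket may leave the kernel unconstrained along one row of the sample, and for $m\ge2$ one row can be as large as the whole normalization. The sections of the kernels must therefore enter the condition. Once they do, $m-1$ of the $m$ entropy factors in \eqref{eq:classical} can be replaced by entropies of sections, which are usually much smaller.

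\subsection{Related Literature}

Condition \eqref{eq:classical} comes from \citet{NP87,NP88} for $m=2$ and from \citet{AG93} for all $m$; see also \citet{She94} and \citet[Chapter 5]{dlPG99}. Under bracketing, \citet{AG93} proved the law of large numbers and the non-degenerate CLT. As far as we know, the degenerate counterpart of Ossiander's theorem has remained open since that paper. The local maximal inequality of \citet{CK20} and the multiplier CLT of \citet{Han22} rest on integrals of the type \eqref{eq:classical}. \citet{MY26} treat processes of growing order by chaining for the Rademacher chaos. The recent two-sided moment bounds of \citet{Mel26} and \citet{BMM26} concern, respectively, a single chaos and a Gaussian chaos process whose expected supremum is taken as given.

Our use of decoupling and concentration follows \citet{CK25}, who prove tail bounds for second order processes with unbounded kernels. After decoupling, they split off the few rows and columns on which the kernel is large. Each of these is an empirical process in the remaining variable. The rest is handled by applying a concentration inequality to one variable at a time, as in \citet{Ada06}. They make this split once, to bound the deviations above the expected supremum, and they do not consider bracketing or weak convergence. We make a similar split at every scale of a chaining argument, to bound the expected supremum itself. The rows to be removed are selected by the deletion lemma of \citet{RR95} and \citet{JR04}, which takes the place of Ossiander's adaptive truncation.

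\paragraph{Organization.}
Section~\ref{sec:max} defines the entropies of sections and states the maximal inequality. Section~\ref{sec:clt} contains the CLT, the two examples, and the optimality of the entropy condition. The proofs are in Appendices~\ref{app:max} and~\ref{app:clt}.

\section{Maximal Inequalities for Degenerate $U$-Processes}\label{sec:max}

We work under one standing assumption. Countability serves only to ensure measurability.
\begin{itemize}
\item[\textbf{(A)}] $\cF$ is a countable class of measurable functions on $S^m$. There is a finite measurable $F$ with $|f|\le F$ for all $f\in\cF$, and $0<\|F\|_2<\infty$.
\end{itemize}
For $I\subsetneq[m]$ and $z\in S^I$, let $f^z$ be the function of the other $m-|I|$ variables obtained by freezing those in $I$ at $z$. Put $\cF^z:=\{f^z:f\in\cF\}$. For a class $\cG$ on $S^q$, let $N_{[\,]}(\eta,\cG)$ be the least number of brackets $[g_-,g_+]$ with $\|g_+-g_-\|_{L_2(P^q)}\le\eta$ that cover $\cG$. Covering numbers $N(\cdot)$ refer to closed balls with arbitrary centers.

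Fix $0\le k<m$ and $\eta>0$. Let $N_k^{\rm br}(\eta)$ be the least $N$ with the following property: for every $I$ with $|I|=k$, there is a measurable $\sigma\ge0$ on $S^I$ such that
\[
\|\sigma\|_{L_2(P^k)}\le\eta\qquad\text{and}\qquad N_{[\,]}(\sigma(z),\cF^z)\le N\quad\text{for almost all }z.
\]
The brackets may depend on $z$, and their size only has to be small in mean square. In particular, $N_0^{\rm br}$ is the usual bracketing number, and $N_k^{\rm br}(\eta)\le\sup_{I,z}N_{[\,]}(\eta,\cF^z)$. Define also
\begin{align*}
N_k^{\rm un}(\eta)&:=\sup_{|I|=k,\,z\in S^I}\ \sup_Q\ N\big(\eta\|F^z\|_{Q,2}/\|F\|_2,\ \cF^z,\ L_2(Q)\big),\\
H_k(\eta)&:=1+\log_+(\|F\|_2/\eta)+\log\min\{N_k^{\rm br}(\eta),N_k^{\rm un}(\eta)\},\\
J_d(\delta)&:=\int_0^\delta\sqrt{H_0(\eta)H_1(\eta)\cdots H_{d-1}(\eta)}\,d\eta,\\
M_n&:=\Big\|\max_{i\le n}F(Z_i^1,\ldots,Z_i^m)\Big\|_2,
\end{align*}
where the $Z_i^k$ are independent with law $P$. The functions $H_k$ are non-increasing, so $J_d(c\delta)\le cJ_d(\delta)$ for $c\ge1$. Also $M_n=o(\sqrt n)$, because $F\in L_2(P^m)$. Unless stated otherwise, $C$ denotes a constant that depends only on $m$ and may change from line to line.

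\begin{thm}\label{thm:max}
Assume \textup{(A)}, let $1\le d\le m\le n$, and let $\delta>0$ satisfy $\sup_{f\in\cF}\|f\|_2\le\delta$. Then
\[
\Big\|\sup_{f\in\cF}|\U_{n,d}(f)|\Big\|_2\le C\min\left\{J_d(\|F\|_2),\ J_d(\delta)\Big(1+\frac{M_nJ_1(\delta)}{\delta^2\sqrt n}\Big)\right\}.
\]
\end{thm}
\begin{proof}
See Appendix~\ref{app:max}.
\end{proof}

\begin{rem}[Comparison with previous results]
For $m=1$, the local bound has the form of Lemma 3.4.2 of \citet{vdVW96}. For $d\ge2$, we know of no earlier bound of this kind under $L_2$ bracketing. Under uniform entropy, Theorem 5.1 of \citet{CK20} and, for $m=2$, Theorem 4 of \citet{CK25} involve the integrand $(\log N_0^{\rm un})^{m/2}$. Measures of the form $\delta_z\otimes Q$ show that $N_k^{\rm un}\le N_0^{\rm un}$. So, apart from the term $1+\log_+(\|F\|_2/\eta)$ in $H_k$, our integrand is never larger, and it can be smaller by a power of $\eta$. The added term has the order of the entropy bound for a VC class.
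\end{rem}

\section{Central Limit Theorems for Degenerate $U$-Processes}\label{sec:clt}

The finite-dimensional laws of $\U_{n,d}$ converge to those of the Gaussian chaos
\[
\mathbb K_d(f):=\sum_{|K|=d}\mathcal I_d(\pi_Kf),
\]
where $\mathcal I_d$ is the $d$-fold Wiener--It\^o integral with control measure $P$; see \citet{RV80} and \citet[Section 4.2]{dlPG99}. We say that $\U_{n,d}$ \emph{satisfies the CLT} on $\cF$ if it converges weakly in $\ell^\infty(\cF)$ to a tight version of $\mathbb K_d$ whose paths are uniformly continuous for the $L_2(P^m)$ distance.

\begin{thm}\label{thm:clt}
Assume \textup{(A)} and let $1\le d\le m$. If
\begin{equation}\label{eq:main}
\int_0^1\sqrt{H_0(\eta)H_1(\eta)\cdots H_{d-1}(\eta)}\,d\eta<\infty,
\end{equation}
then $\U_{n,d}$ satisfies the CLT on $\cF$.
\end{thm}
\begin{proof}
See Appendix~\ref{app:cltproof}.
\end{proof}

\begin{rem}[Comparison with previous results]
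The case $d=1$ contains Ossiander's theorem and its extension to non-degenerate $U$-processes. The case $d=m$ contains the classical CLT, because \eqref{eq:classical} implies \eqref{eq:main}. The two examples of the introduction go beyond these results.

In \eqref{eq:scan}, let $X$ be uniform on $[0,1]$, let $\E[Y^2|X]=1$, and let $D$ range over the convex polygons in $[0,1]^2$ with rational vertices. Then $H_0(\eta)=O(1/\eta)$ by Corollary 2.7.9 of \citet{vdVW96}. Sections of convex sets are intervals, so the choice $\sigma(x,y)=\eta|y|$ gives $H_1(\eta)=O(\log(1/\eta))$. Hence the canonical process satisfies the CLT. Condition \eqref{eq:classical} fails here, and it would fail even with $Q=P^2$ alone, since the metric entropy has exact order $1/\eta$ \citep{Dud74}.

In \eqref{eq:loss}, let $X\in[0,1]^s$, and let $\ell$ be Lipschitz in its first argument with $\ell(0,\cdot)$ square integrable. Let $g$ range over a countable subset of a H\"older ball of smoothness $\alpha$. Theorem 2.7.1 of \citet{vdVW96} gives $H_k(\eta)=O(\eta^{-(m-k)s/\alpha})$. The canonical process thus satisfies the CLT for $\alpha>m(m+1)s/4$. The same entropy estimate in \eqref{eq:classical} requires $\alpha>m^2s/2$.
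\end{rem}

\subsection{Optimality of the Entropy Condition}

In this subsection $P$ is uniform on $[0,1]$. We first show that bracketing of the whole class is not enough. Sets with smooth boundaries need far fewer brackets than convex sets, and yet they violate the CLT.

\begin{prop}\label{prop:smooth}
Fix an integer $\alpha\ge1$. Let $\cF$ consist of the kernels $f_g(z_1,z_2)=\one\{z_2\le g(z_1)\}$, where $g$ is a polynomial with rational coefficients whose derivatives of orders $0,\ldots,\alpha$ are bounded by one on $[0,1]$. Then $\log N_{[\,]}(\eta,\cF)=O(\eta^{-2/\alpha})$, but $\U_{n,2}$ does not satisfy the CLT on $\cF$.
\end{prop}
\begin{proof}
See Appendix~\ref{app:smooth}.
\end{proof}

The next result shows that \eqref{eq:main} is the exact integral test for the canonical process, among entropy bounds that grow at least like some power of $1/\eta$.

\begin{thm}\label{thm:sharp}
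Let $h_0,\ldots,h_{m-1}:(0,1]\to[1,\infty)$ be such that $\eta^ah_k(\eta)$ is non-increasing for some $a>0$ and all $k$. Suppose that $\int_0^1\sqrt{h_0\cdots h_{m-1}}=\infty$. Then there is a class $\cF$ satisfying \textup{(A)} such that
\[
\log N_k^{\rm br}(\eta)\le C_a\,h_k(\eta)\qquad(0\le k<m,\ 0<\eta\le1),
\]
and the sequence $\sup_{f\in\cF}|\U_{n,m}(f)|$ is not bounded in probability.
\end{thm}
\begin{proof}
See Appendix~\ref{app:sharp}.
\end{proof}

In particular, for $r_0,\ldots,r_{m-1}>0$, the bounds $\log N_k^{\rm br}(\eta)=O(\eta^{-r_k})$ guarantee the canonical CLT \emph{if and only if}
\[
r_0+r_1+\cdots+r_{m-1}<2.
\]
We make no claim of optimality for $d<m$, or for uniform entropy alone.

\appendix
\renewcommand{\thesection}{S.\arabic{section}}
\setcounter{equation}{0}
\renewcommand{\theequation}{E.\arabic{equation}}

\section{Proofs of Results in Section~\ref{sec:max}}\label{app:max}

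\subsection{Proof of Theorem~\ref{thm:max}}

We first bound a Rademacher chaos process with fixed coefficients, and then average over the data.

A \emph{tensor of order $q$} is an array $t\in\mathbb R^{[n]^K}$ with $K\subseteq[m]$ and $|K|=q$. Its Euclidean norm is $|t|$. With independent Rademacher signs $\varepsilon_i^k$, put
\[
\xi(t):=\sum_{\bi\in[n]^K}t_\bi\prod_{k\in K}\varepsilon^k_{i_k}.
\]
For $I\subseteq K$ and $\bi\in[n]^I$, the \emph{slice} $t^\bi$ is the tensor of order $q-|I|$ obtained by fixing the indices in $I$. For $R\subseteq[n]$, let $t[R]$ be $t$ with every entry that has an index in $R$ set to zero. Both operations are applied to sets of tensors elementwise. For a finite set $T$ of tensors, define
\[
b(T):=\E\max_{t\in T}\xi(t),\qquad V_I(T):=\max_{t\in T}\Big(\sum_{\bi\in[n]^I}\xi(t^\bi)^2\Big)^{1/2}.
\]
Thus $V_\emptyset(T)=\max_T|\xi(t)|$. For $q\ge1$, the quantity $b(T)$ is invariant under translations of $T$.

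Each set $T$ comes with an \emph{envelope}, a tensor $\bar t$ with $|t_\bi|\le\bar t_\bi$ for all $t\in T$ and all $\bi$. The slice $T^\bi$ is given the envelope $\bar t^{\,\bi}$. For $l\ge1$ and $0\le k<q$, define
\begin{align}
w_l(T)&:=e^{-2^l}|\bar t|+\min_{\mathcal A}\max_{A\in\mathcal A}\min_{|R|\le m2^l}\diam A[R],\label{eq:w}\\
W_{k,l}&:=\Big(\sum_{|I|=k}\sum_{\bi\in[n]^I}w_l(T^\bi)^2\Big)^{1/2},\qquad W_{k,0}:=\infty.\nonumber
\end{align}
Here $\mathcal A$ ranges over covers of $T$ by at most $\exp(2^l)$ non-empty subsets. If the envelope is kept, these numbers do not increase when $T$ is replaced by a subset of some $T[R]$. Finally, for $0\le k<d\le q$, put
\[
\Phi_k(r):=\sum_{l_k,\ldots,l_{d-1}\ge0}2^{(l_k+\cdots+l_{d-1})/2}\min\{r,W_{k,l_k},\ldots,W_{d-1,l_{d-1}}\},\qquad\Phi_d(r):=r.
\]
The sums are finite, since the second term of \eqref{eq:w} vanishes when $m2^l\ge n$. Each $\Phi_k$ is non-decreasing, $\Phi_k(cr)\le c\Phi_k(r)$ for $c\ge1$, and $\Phi_0\ge\cdots\ge\Phi_d$. Moreover,
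\begin{equation}\label{eq:log}
\sqrt{1+\log(|\bar t|/r)}\ \Phi_{k+1}(r)\le\sqrt3\,\Phi_k(r)\qquad(0<r\le|\bar t|).
\end{equation}
To see this, let $l$ be the largest integer with $2^l\le\max\{1,\log(|\bar t|/r)\}$. Then $W_{k,l}\ge r$, so the terms of $\Phi_k(r)$ with $l_k=l$ add up to $2^{l/2}\Phi_{k+1}(r)$.

\begin{lem}[Control of the chaos]\label{lem:chaos}
Let $T$ be a finite set of tensors of order $q$, let $0\le d\le q$ and $r\ge\max_T|t|$, and put $\lambda:=n^{(q-d)/2}$. Then, for $|I|\le d$ and $p\ge2$,
\begin{align}
\E V_I(T)&\le C\lambda\,\Phi_{|I|}(r),\label{eq:mean}\\
\|V_\emptyset(T)\|_p&\le C\lambda\sum_{j=0}^dp^{j/2}\Phi_j(r).\label{eq:moment}
\end{align}
\end{lem}

\begin{proof}
If $|I|=d$, the Cauchy--Schwarz inequality gives $V_I(T)\le\lambda r$ for every choice of signs. This settles the case $d=0$. It also shows that \eqref{eq:moment} follows from \eqref{eq:mean}: apply Lemma~\ref{lem:conc}(c) repeatedly, until the index sets have size $d$. We prove \eqref{eq:mean} by induction on $d$. Let $d\ge1$. We may assume that $0<r=\max_T|t|\le|\bar t|$.

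\emph{Step 1: the case $k:=|I|\ge1$.} Put $L:=\lceil\log_2(|\bar t|/r)\rceil$ and $p:=2L+2$. Discard the indices $\bi\in[n]^I$ with $\bar t^{\,\bi}=0$. Let $\Phi_j^\bi$ be the functions associated with $T^\bi$, with $d-k$ in place of $d$. The induction hypothesis gives, for $s>0$,
\[
\Big\|\max_{t\in T^\bi,\,|t|\le s}|\xi(t)|\Big\|_p\le\Psi_\bi(s):=C\lambda\sum_{j=0}^{d-k}p^{j/2}\Phi_j^\bi(s),
\]
where an empty maximum is zero. We have $\sum_\bi W_{j,l}(T^\bi)^2\le W_{k+j,l}(T)^2$. Also, the Euclidean norm of a coordinatewise minimum of non-negative vectors is at most the minimum of their norms. So Minkowski's inequality gives $(\sum_\bi\Phi_j^\bi(s_\bi)^2)^{1/2}\le\Phi_{k+j}(|s|)$ for every positive vector $s=(s_\bi)$. Together with \eqref{eq:log}, this yields
\begin{equation}\label{eq:psi}
\Big(\sum_\bi\Psi_\bi(s_\bi)^2\Big)^{1/2}\le C\lambda\,\Phi_k(r)\qquad\text{whenever }|s|\le3r.
\end{equation}
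For $0\le j\le L$, put $s_{\bi,j}:=2^jr|\bar t^{\,\bi}|/|\bar t|$, and let
\[
\Gamma_\bi:=\max_{0\le j\le L}\ \frac{\max\{|\xi(t)|:t\in T^\bi,\ |t|\le s_{\bi,j}\}}{\Psi_\bi(s_{\bi,j})}.
\]
Then $\E\Gamma_\bi^p\le L+1\le e^p$, and hence
\begin{equation}\label{eq:gamma}
4^L\,\E\big[\Gamma_\bi^2\one\{\Gamma_\bi>e^2\}\big]\le4^Le^{4-p}\le e^2.
\end{equation}
Given $t\in T$, let $s_\bi$ be the least of the numbers $s_{\bi,j}$ that is at least $|t^\bi|$. It exists because $s_{\bi,L}\ge|\bar t^{\,\bi}|$. Since $s_\bi\le2|t^\bi|+s_{\bi,0}$, we have $|s|\le3r$. Moreover,
\[
|\xi(t^\bi)|\le\Gamma_\bi\Psi_\bi(s_\bi)\le e^2\Psi_\bi(s_\bi)+2^L\Gamma_\bi\one\{\Gamma_\bi>e^2\}\Psi_\bi(s_{\bi,0}).
\]
The last term does not depend on $t$. Take the Euclidean norm in $\bi$, the maximum over $t$, and the expectation. Then \eqref{eq:psi} and \eqref{eq:gamma} give \eqref{eq:mean}.

\emph{Step 2: the case $I=\emptyset$.} We construct non-random sets $T_0=T,T_1,T_2,\ldots$ as follows. Given $T_l$, take a cover that attains the minimum in $w_{l+1}(T_l)$. Let $A$ be a member of it with the largest value of $b$, let $R$ attain the inner minimum for $A$, and put $T_{l+1}:=A[R]$. Then
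\[
\diam T_l\le\min\{2r,W_{0,l}\},
\]
and $T_l$ is a single point for large $l$. Fix $t_l\in T_l$. Apply Lemma~\ref{lem:conc}(a) to $T_l-t_l$ and Lemma~\ref{lem:conc}(b) to $A-t_l$. This gives
\begin{equation}\label{eq:rec}
b(T_l)\le b(T_{l+1})+C2^{l/2}\sum_{k\in K}\E V_{\{k\}}(T_l-t_l).
\end{equation}
The set $T_l-t_l$ has envelope $2\bar t$, and its numbers $W$ are at most twice those of $T$. By Step 1, each expectation in \eqref{eq:rec} is at most $C\lambda\Phi_1(\min\{r,W_{0,l}\})$. Summing over $l$,
\[
b(T)\le C\lambda\sum_{l\ge0}2^{l/2}\Phi_1(\min\{r,W_{0,l}\})=C\lambda\,\Phi_0(r).
\]
Since the process $\xi$ is symmetric, $\E V_\emptyset(T)\le\E|\xi(t_0)|+2b(T)\le r+2b(T)$. This completes the induction.
\end{proof}

We now bring in the data. Let $\cF$ be finite. For $\bi\in[n]^m$, put
\[
(t_f)_\bi:=f(Z^1_{i_1},\ldots,Z^m_{i_m})\,\one\{i_1,\ldots,i_m\text{ are distinct}\}.
\]
Take $T:=\{t_f:f\in\cF\}$ with envelope $\bar t:=t_F$, and let the signs be independent of the data.

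\begin{lem}[Control of the widths]\label{lem:width}
If $0\le k<m$, $l\ge1$ and $H_k(\eta)\le2^l$, then $\|W_{k,l}\|_2\le Cn^{m/2}\eta$.
\end{lem}

\begin{proof}
Fix $I$ with $|I|=k$ and $\bi\in[n]^I$. It suffices to show that $\E w_l(T^\bi)^2\le Cn^{m-k}\eta^2$. We have $\E|\bar t^{\,\bi}|^2\le n^{m-k}\|F\|_2^2$ and $e^{-2^l}\le\eta/\|F\|_2$, which takes care of the first term in \eqref{eq:w}. Call the second term $w'$, and put $p:=2^l$.

If $N_k^{\rm un}(\eta)\le e^p$, use $R=\emptyset$ and the empirical measure of the points that occur in the slice. This gives $w'\le2\eta|\bar t^{\,\bi}|/\|F\|_2$, which is enough.

Otherwise $N_k^{\rm br}(\eta)\le e^p$. Condition on the value $z$ of the frozen variables, which are independent of the other samples. For almost all $z$, we can cover $\cF^z$ by $N\le e^p$ brackets whose widths $\Delta_1,\ldots,\Delta_N$ satisfy $\|\Delta_a\|_2\le\sigma(z)$. Then
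\[
(w')^2\le\max_{a\le N}G_a,\qquad G_a:=\min_{|R|\le mp}\ \sum_{\bj\in([n]\setminus R)^{I^c}}\Delta_a^2\big((Z^u_{j_u})_{u\notin I}\big).
\]
By Lemma~\ref{lem:delete}, the conditional expectation of $\max_aG_a$ is at most
\[
\Big(\sum_{a\le N}\E G_a^p\Big)^{1/p}\le e\,n^{m-k}\sigma(z)^2.
\]
Now integrate in $z$. No measurable choice of brackets is needed, because $w'$ is itself a measurable function of the data.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:max}]
By monotone convergence we may assume that $\cF$ is finite, keeping the functions $H_k$ of the original class as upper bounds. We may also assume that $J_d$ is finite.

\emph{Step 1: the decoupled chaos.} Put $\mathbf Z_i:=(Z_i^1,\ldots,Z_i^m)$ and
\[
\rho^2:=\E\max_{f\in\cF}\frac1n\sum_{i=1}^nf^2(\mathbf Z_i).
\]
The set $[n]^m$ is the disjoint union of $n^{m-1}$ cyclic diagonals $\{(i,i+s_2,\ldots,i+s_m)\bmod n:i\in[n]\}$. Each of them carries an i.i.d.\ sample from $P^m$. Hence $\E\max_f|t_f|^2\le n^m\rho^2$.

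Let $e_{k,0}:=\infty$, and let $e_{k,l}:=\inf\{\eta:H_k(\eta)\le2^l\}$ for $l\ge1$. Apply \eqref{eq:moment} with $p=2$ conditionally on the data. Then apply Minkowski's inequality and Lemma~\ref{lem:width}. We obtain
\begin{align}
\Big\|\max_f|\xi(t_f)|\Big\|_2
&\le Cn^{m-d/2}\sum_{l_0,\ldots,l_{d-1}\ge0}2^{(l_0+\cdots+l_{d-1})/2}\min\{\rho,e_{0,l_0},\ldots,e_{d-1,l_{d-1}}\}\nonumber\\
&=Cn^{m-d/2}\int_0^\rho\prod_{k<d}\Big(\sum_{l:\,e_{k,l}>\eta}2^{l/2}\Big)d\eta\ \le\ Cn^{m-d/2}J_d(\rho).\label{eq:dec}
\end{align}
The last step holds because $e_{k,l}>\eta$ implies $2^l\le H_k(\eta)$.

\emph{Step 2: the empirical radius.} Clearly $\rho\le\|F\|_2$. For the local bound we use the self-bounding argument of \citet{vdVW11}. Symmetrization, the contraction principle \citep[Theorem 4.12]{LT91} and the Cauchy--Schwarz inequality give
\[
\rho^2\le\delta^2+\frac{8M_n}{n}\Big\|\max_f\Big|\sum_{i=1}^n\varepsilon_i^1f(\mathbf Z_i)\Big|\Big\|_2\le\delta^2+\frac{CM_nJ_1(\rho)}{\sqrt n}.
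\]
The second inequality is \eqref{eq:dec} for kernels of order one on $(S^m,P^m)$. If $\rho\ge\delta$, then $J_1(\rho)\le\rho J_1(\delta)/\delta$. So in all cases $\rho\le\delta+CM_nJ_1(\delta)/(\delta\sqrt n)$. Therefore $J_d(\rho)$ is bounded by the right hand side of the theorem.

\emph{Step 3: the projections.} The decoupling inequality \citep[Theorem 3.1.1]{dlPG99} replaces the $k$-th argument of a vector-valued $U$-statistic by the independent sample $(Z_i^k)_i$, at the cost of a factor $C$ in the $L_2$ norm. Symmetrizing in each sample in turn, as in Lemma 1 of \citet{CK25}, gives
\[
\Big\|\max_f|U_n(\pi_{[m]}f)|\Big\|_2\le Cn^{-m}\Big\|\max_f|\xi(t_f)|\Big\|_2.
\]
With Steps 1 and 2, this bounds the term $K=[m]$ of $\U_{n,d}$.

For $d\le|K|<m$, the function $\pi_Kf$ is the canonical projection of $f_K:=P^{K^c}f$, a kernel of order $|K|$. Take the envelope $F_K:=(P^{K^c}F^2)^{1/2}$, and set $f_K=F_K=0$ on the null set where it is infinite. Then $\|F_K\|_2=\|F\|_2$, and by Jensen's inequality $\|f\|_2$ and $M_n$ do not increase. Integrating the brackets shows that $N_k^{\rm br}$ does not increase for $k<d$.

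For uniform entropy, let $\mu$ be any probability measure with $F^z\in L_2(\mu)$. Suppose finitely many members of $\cF^z$ are pairwise more than $2\eta\|F^z\|_{\mu,2}/\|F\|_2$ apart in $L_2(\mu)$. By the law of large numbers, the same holds for some finitely supported measure. Hence
\begin{equation}\label{eq:mu}
N\big(2\eta\|F^z\|_{\mu,2}/\|F\|_2,\ \cF^z,\ L_2(\mu)\big)\le N_k^{\rm un}(\eta).
\end{equation}
Apply this with $\mu=Q\otimes P^{K^c}$, after restricting $Q$ to the points where $P^{K^c}F^2<\infty$, and use Jensen's inequality. It follows that the entropy $H_k$ of $\{f_K\}$ at $2\eta$ is at most that of $\cF$ at $\eta$. So $J_1$ and $J_d$ at most double. The bound already proved, with $|K|$ in place of $m$, now applies to the term $K$. Summing over $K$ completes the proof.
\end{proof}

\subsection{Auxiliary Lemmas Used in Theorem~\ref{thm:max}}

For $q=1$, part (a) of the next lemma is a standard union bound; see \citet[Lemma 3]{Lat06} for the Gaussian version. Inequalities such as (c) appear in \citet{BBLM05} and \citet{Ada06}. The coefficient one in front of $b$ in (a) and (b) is what allows \eqref{eq:rec} to be iterated.

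\begin{lem}\label{lem:conc}
Let $T\subset\mathbb R^{[n]^K}$ be finite.
\begin{enumerate}
\item[\textup{(a)}] If $T=A_1\cup\cdots\cup A_N$, then $b(T)\le\max_ab(A_a)+C\sqrt{\log N}\sum_{k\in K}\E V_{\{k\}}(T)$.
\item[\textup{(b)}] For $R\subseteq[n]$, $b(T)\le b(T[R])+\sqrt{|R|}\sum_{k\in K}\E V_{\{k\}}(T)$.
\item[\textup{(c)}] For $I\subseteq K$ and $p\ge2$, $\|V_I(T)\|_p\le\E V_I(T)+C\sqrt p\sum_{k\in K\setminus I}\|V_{I\cup\{k\}}(T)\|_p$.
\end{enumerate}
\end{lem}

\begin{proof}
If $\phi$ is convex and $L$-Lipschitz on $\mathbb R^n$, then $\mathbb P(\phi(\varepsilon)>\E\phi(\varepsilon)+u)\le e^{-u^2/(8L^2)}$ for $u>0$ \citep[Theorem 6.10]{BLM13}. For such functions it follows that
\begin{equation}\label{eq:convex}
\E\max_{a\le N}\phi_a(\varepsilon)\le\max_{a\le N}\E\phi_a(\varepsilon)+CL\sqrt{\log N},\qquad
\|(\phi(\varepsilon)-\E\phi(\varepsilon))_+\|_p\le CL\sqrt p.
\end{equation}
Relabel so that $K=[q]$, and let $\E_k$ integrate the sequences $\varepsilon^1,\ldots,\varepsilon^k$.

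(a) Put $\zeta_a:=\max_{A_a}\xi(t)$. As a function of $\varepsilon^k$, the variable $\E_{k-1}\zeta_a$ is convex. Its Lipschitz constant is at most $\E_{k-1}V_{\{k\}}(T)$, which depends neither on $\varepsilon^k$ nor on $a$. Apply \eqref{eq:convex} conditionally and take expectations:
\[
\E\max_a\E_{k-1}\zeta_a\le\E\max_a\E_k\zeta_a+C\sqrt{\log N}\,\E V_{\{k\}}(T).
\]
Summing over $k$ proves (a).

(b) Sort the multi-indices that meet $R$ by the first position $k$ at which they do so. Let $t^{k,i}$ be the slice with $i_k=i$, and let $\E^{(k)}$ integrate the signs $\varepsilon_u^j$ with $j<k$ and $u\in R$. Then
\[
\xi(t)-\xi(t[R])=\sum_{k=1}^q\E^{(k)}\sum_{i\in R}\varepsilon_i^k\,\xi(t^{k,i})\le\sqrt{|R|}\sum_{k=1}^q\E^{(k)}V_{\{k\}}(T).
\]
Take the maximum over $t$ and the expectation.

(c) The variable $V_I(T)$ does not depend on $\varepsilon^k$ for $k\in I$. For $k\notin I$ it is convex in $\varepsilon^k$, with Lipschitz constant at most $V_{I\cup\{k\}}(T)$. So \eqref{eq:convex} and Jensen's inequality give
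\[
\|\E_{k-1}V_I(T)\|_p\le\|\E_kV_I(T)\|_p+C\sqrt p\,\|V_{I\cup\{k\}}(T)\|_p.
\]
Summing over $k\notin I$ proves (c).
\end{proof}

The following is a moment form of the deletion lemma of \citet{RR95} and \citet{JR04}.

\begin{lem}\label{lem:delete}
Let $g\ge0$ be measurable on $S^q$, where $1\le q\le m$. Put $G_R:=\sum_{\bj\in([n]\setminus R)^q}g(Z^1_{j_1},\ldots,Z^q_{j_q})$. For every integer $p\ge1$,
\[
\E\Big(\min_{|R|\le mp}G_R\Big)^p\le(n^qP^qg)^p.
\]
\end{lem}

\begin{proof}
Let $\Sigma$ be the sum of the products of the values of $g$ at $\bj_1,\ldots,\bj_p$, over all sequences in which no two multi-indices share a value. Sum first over $\bj_p$, then over $\bj_{p-1}$, and so on. Each sum is some $G_R$ with $|R|\le q(p-1)$. Hence $\Sigma\ge(\min_RG_R)^p$. The factors in each product are independent, so $\E\Sigma\le(n^qP^qg)^p$.
\end{proof}

\section{Proofs of Results in Section~\ref{sec:clt}}\label{app:clt}

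\subsection{Proof of Theorem~\ref{thm:clt}}\label{app:cltproof}

Condition \eqref{eq:main} makes $H_0$ finite everywhere. So $\cF$ is totally bounded in $L_2(P^m)$; in the case of uniform entropy, use \eqref{eq:mu}. The class
\[
\cF_\delta:=\{f-g:f,g\in\cF,\ \|f-g\|_2\le\delta\}
\]
has envelope $2F$. Taking differences of brackets, or of centers, shows that its $k$-th entropy at $2\eta$ is at most $2H_k(\eta)$. Since $M_n=o(\sqrt n)$, Theorem~\ref{thm:max} gives
\[
\limsup_{n\to\infty}\Big\|\sup_{u\in\cF_\delta}|\U_{n,d}(u)|\Big\|_2\le CJ_d(\delta).
\]
The right hand side tends to zero with $\delta$, so $\U_{n,d}$ is asymptotically equicontinuous. Together with total boundedness and finite-dimensional convergence, this proves the CLT \citep[Theorems 1.5.4 and 1.5.7, Addendum 1.5.8]{vdVW96}.\qed

\subsection{Proof of Proposition~\ref{prop:smooth}}\label{app:smooth}

An $\eta^2/2$-net of the functions $g$ in the supremum norm yields $\eta$-brackets for $\cF$. The entropy bound thus follows from Theorem 2.7.1 of \citet{vdVW96}.

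Fix $n\ge2$ and a sample of distinct points in $(0,1)$. By the Weierstrass theorem, there is a polynomial $\beta$ with rational coefficients such that $|\beta|\le1$ on $[0,1]$, $\beta(Z_i)>0$ for all $i\le n$, and $P(\beta>0)\le1/2$. Take a small rational $\eta>0$ and a rational $c$ with $0<Z_1-c<\eta\min_i\beta(Z_i)$. For small $\eta$, both $f_{c+\eta\beta}$ and $f_c$ belong to $\cF$. Let $u:=f_{c+\eta\beta}-f_c$.

The function $u$ is bounded by one and vanishes unless $|z_2-c|\le\eta$. So $\|u\|_2^2\le2\eta$, and for small $\eta$ we have $u(\cdot,Z_j)=0$ for all $j\ne1$. The function $u(\cdot,Z_1)$ equals one at every sample point and vanishes where $\beta\le0$. Consequently,
\[
\U_{n,2}(u)\ge\frac1{n-1}\sum_{i=2}^n\Big(u(Z_i,Z_1)-\int_0^1u(z,Z_1)\,dz\Big)-4n\eta\ge\frac12-4n\eta.
\]
Letting $\eta\to0$ shows that $\sup_{\cF_\delta}|\U_{n,2}|\ge1/2$ almost surely, for every $n\ge2$ and $\delta>0$. This rules out a weak limit with uniformly continuous paths.\qed

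\subsection{Proof of Theorem~\ref{thm:sharp}}\label{app:sharp}

\emph{Step 1: the class.} For $l\ge1$, put $\kappa_{k,l}:=\lceil h_k(2^{-l})\rceil$ and $\Lambda_l:=\prod_{k<m}\kappa_{k,l}$. Since the integral diverges, $\sum_l2^{-l}\sqrt{\Lambda_l}=\infty$. Split the positive integers into finite blocks $B_1,B_2,\ldots$ such that
\[
s_j:=\sum_{l\in B_j}2^{-l}\sqrt{\Lambda_l}\ge j.
\]
For each $l$, take a rooted tree of depth $m$ in which every vertex at depth $k<m$ has $\kappa_{k,l}$ children. It has $\Lambda_l$ branches $(v_1,\ldots,v_m)$, where $v_k$ has depth $k$.

Choose increasing integers $n_j\ge2m$ so large that the following is possible. Each non-root vertex $v$ of a tree $l\in B_j$ receives an interval $D_v\subset[0,1]$ of length $1/n_j$, and all the intervals, for all trees, are disjoint. Divide each such $D_v$ into $2^{\nu_j}$ equal parts, where $\nu_j$ will be taken large. Put $c_l:=2^{-l}n_j^{m/2}\Lambda_l^{-1/2}$. Let $\cG_l$ consist of zero and all functions
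\[
c_l\sum_{(v_1,\ldots,v_m)}\prod_{k=1}^m\one\{z_k\in E_{v_k}\},
\]
where the sum is over the branches of tree $l$, and each $E_v$ is one of the parts of $D_v$. The same expression with $D_v$ in place of $E_v$ is an envelope $F_l$ of $\cG_l$, and $\|F_l\|_2=2^{-l}$. Define
\[
\cF:=\bigcup_{j\ge1}\Big\{\sum_{l\in B_j}g_l:g_l\in\cG_l\Big\},\qquad F:=\sum_{l\ge1}F_l.
\]
The $F_l$ have disjoint supports, so (A) holds.

\emph{Step 2: the entropy.} Fix $I$ with $|I|=k<m$ and $z\in S^I$. We claim that, if $\nu_j$ is large enough, then
\begin{equation}\label{eq:tree}
\log N_{[\,]}(\theta\|F_l^z\|_2,\cG_l^z)\le C_a\,\kappa_{k,l}\,\theta^{-a/4}\qquad(l\in B_j,\ 0<\theta\le1).
\end{equation}
Only branches with $z_i\in D_{v_i}$ for all $i\in I$ contribute to $\cG_l^z$. Let $u:=\min([m]\setminus I)$. These branches pass through at most $\kappa_{k,l}$ vertices of depth $u$. Indeed, if $I=[k]$, those vertices are children of a single vertex. Otherwise $u<\max I$, and there is at most one.

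Suppose that $\theta\ge2^{-\nu_j/2}$, and put $r:=\lceil2\log_2(1/\theta)\rceil\le\nu_j$. For each of these vertices $v$, record which of the $2^r$ equal parts of $D_v$ contains $E_v$. Let $E$ be the union of the recorded parts. This gives at most $2^{r\kappa_{k,l}}$ brackets $[0,F_l^z\one\{z_u\in E\}]$, each of size $2^{-r/2}\|F_l^z\|_2$, and proves \eqref{eq:tree} in this range. If $\theta<2^{-\nu_j/2}$, use one bracket for each function. Since $\log|\cG_l|$ grows linearly in $\nu_j$, it is at most $2^{a\nu_j/8}\le\theta^{-a/4}$ when $\nu_j$ is large. This proves the claim.

Now fix an integer $L\ge0$. Use \eqref{eq:tree} with $\theta=4^{l-L}$ for $l\le L$, and use the single bracket $[0,F_l^z]$ for $l>L$. Sums of these brackets cover $\cF^z$ and have size at most
\[
\sigma(z):=\sum_{l\le L}4^{l-L}\|F_l^z\|_2+\sum_{l>L}\|F_l^z\|_2,\qquad\text{where }\|\sigma\|_2\le3\cdot2^{-L}.
\]
The growth assumption gives $\kappa_{k,l}\le2^{1-a(L-l)}h_k(2^{-L})$ for $l\le L$. Hence
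\[
\log N_k^{\rm br}(3\cdot2^{-L})\le C_a\sum_{l\le L}2^{a(L-l)/2}\kappa_{k,l}\le C_a'\,h_k(2^{-L}).
\]
It follows that the class $\cF/6$ obeys the entropy bounds of the theorem.

\emph{Step 3: the supremum.} Let $n=n_j$. Call a branch \emph{occupied} if each of its $m$ intervals contains a sample point. This has probability at least
\[
\frac{n!}{(n-m)!}\,n^{-m}(1-m/n)^{n-m}\ge c:=(2e)^{-m}.
\]
Put
\[
\Xi_j:=\sum_{l\in B_j}2^{-l}\Lambda_l^{-1/2}\,\#\{\text{occupied branches of tree }l\}.
\]
Then $0\le\Xi_j\le s_j$ and $\E\Xi_j\ge cs_j$, so $\mathbb P(\Xi_j\ge cs_j/2)\ge c/2$.

Given the sample, choose $E_v$ to contain a sample point whenever $D_v$ does. The resulting function $f=\sum_{l\in B_j}g_l$ satisfies $n^{m/2}U_n(f)\ge\Xi_j$. In each variable, $f$ is supported on a set of measure at most $2^{-\nu_j}$. Therefore
\[
\|\pi_{[m]}f-f\|_\infty\le2^{m-\nu_j}\max_{l\in B_j}c_l,
\]
which is at most $n^{-m/2}$ when $\nu_j$ is large. We conclude that, for every $j$,
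\[
\mathbb P\Big(\sup_{f\in\cF}|\U_{n_j,m}(f)|\ge cj/2-1\Big)\ge c/2.
\]
So the class $\cF/6$ has all the required properties.\qed

\end{document}
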